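\documentclass[reqno,11pt]{amsart}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{Lefschetz theorems for Hamiltonian actions of semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected semisimple Lie group $G$ act non-trivially on a compact connected symplectic manifold. We determine exactly for which $k$ and $j$ this forces the $j$-th power of the symplectic class to be injective on the cohomology of degree $k$. The answer is the same as for K\"ahler manifolds, although the hard Lefschetz theorem itself may fail. For $G=\SU(N)$ it follows that $b_k\le b_{k+2}$ whenever $k\le 2N-5$. No assumption is made on the fixed points or on the dimension. The results also hold for the basic cohomology of $K$-contact manifolds, symplectic orbifolds and symplectic quasi-folds.
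\end{abstract}

\maketitle

\section{Introduction}

The hard Lefschetz theorem is one of the main restrictions on the cohomology of a compact K\"ahler manifold. It fails for symplectic manifolds, even for simply connected ones \cite{Mc84}. Hamiltonian symmetry restores several features of K\"ahler geometry, among them the equivariant formality theorem of Kirwan \cite{Kir84} and Ginzburg \cite{Gin87}. The two properties are related. Lin-Sjamaar \cite{LS04} deduced a canonical form of equivariant formality from the hard Lefschetz property, and Lin-Yang \cite{LY19} carried this implication over to transversely symplectic foliations.

In the opposite direction, one would like to know \emph{how much of the hard Lefschetz theorem is forced by Hamiltonian symmetry alone.} The best known instances of this problem concern circle actions with isolated fixed points. Karshon asked whether the hard Lefschetz property holds in that case, and Tolman asked whether at least the even Betti numbers are unimodal \cite[Problems 4.2, 4.3]{BIRS}. Cho-Kim \cite{CK16} proved the former for self-indexing moment maps. Unimodality was proved in dimension eight by Cho-Kim \cite{CK14} and in dimension ten by Cho \cite{Cho26}, to which we refer for further results.

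With no condition on the fixed points one cannot expect the whole theorem, because the product of a coadjoint orbit with any symplectic manifold is Hamiltonian. In this paper we show that for semisimple groups a definite part of it survives, and we find that part exactly.

Write $L$ for multiplication by the symplectic class. For a non-trivial compact connected semisimple Lie group $G$, let $e(G)$ be the least dimension of $G/H$, where $H$ ranges over the proper closed connected subgroups of maximal rank. All manifolds acted on are compact and connected, and cohomology has real coefficients.

\begin{thm}[Theorem \ref{main}]\label{intro-main}
Let $G$ be as above, and let $k\ge0$ and $j\ge1$. The following are equivalent.
\begin{enumerate}
\item The map $L^j:H^k(M)\to H^{k+2j}(M)$ is injective for every symplectic manifold $M$ on which $G$ acts non-trivially by symplectomorphisms.
\item It is injective for every K\"ahler manifold on which $G$ acts non-trivially by holomorphic isometries.
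\item We have $k<e(G)$, and $L^j$ is injective on $H^i(\cO)$ for every non-zero coadjoint orbit $\cO$ of $G$ and every $i\le k$.
\end{enumerate}
\end{thm}

Thus the only obstructions come from homogeneous spaces, namely coadjoint orbits and Lagrangian orbits of non-zero Euler characteristic. Condition (3) is easy to use. Let $m(G)$ be the least complex dimension of a non-zero coadjoint orbit. For the simple groups its values are as follows.
\[
\begin{array}{c|ccccccccc}
G& A_l& B_l& C_l& D_l\ (l\ge4)& G_2& F_4& E_6& E_7& E_8\\ \hline
m(G)& l& 2l-1& 2l-1& 2l-2& 5& 15& 16& 27& 57
\end{array}
\]

\begin{cor}[Corollaries \ref{uniform} and \ref{sun}]
Let $G$ act non-trivially by symplectomorphisms on $M$. Then $L^j$ is injective on $H^k(M)$ whenever $k+j\le m(G)$. If $G=\SU(N)$, then $b_k(M)\le b_{k+2}(M)$ for all $k\le 2N-5$.
\end{cor}

The proof reverses the direction of \cite{LS04,LY19}: equivariant formality is the input. Let $T$ be a maximal torus. The Morse filtration of $H_T(M)$ induces a filtration of the cohomology of $G\times_TM\cong G/T\times M$. On its graded pieces the symplectic class of $M$ acts, to leading order, as the K\"ahler class of a coadjoint orbit. This fails only where the moment map vanishes, and there we use the Weyl group and the isotropy weights instead.

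The ingredients are classical. The filtration is due to Atiyah-Bott \cite{AB84} and Kirwan \cite{Kir84}, the description of $H(G/T)$ to Borel \cite{Bo53}, and the passage to leading terms is in the spirit of Blanchard \cite{Bl56}.

We stress what is not proved. The method gives nothing for a torus, so the questions of Karshon and Tolman are not settled here. Nor do we know whether an effective Hamiltonian action of a torus of rank $r$ forces injectivity in the whole range $k+j\le r$.

We work throughout with a class of transversely symplectic foliations which contains symplectic manifolds as the case of point leaves. Section 2 sets up equivariant Morse theory for this class. Section 3 proves a Lefschetz theorem for an arbitrary compact connected group, in a range which depends on the action. Section 4 treats the zero level and proves Theorem \ref{intro-main} and its corollaries. Section 5 gives examples.

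\section{Equivariant Morse theory on homogeneous foliations}

A foliation $\F$ on $M$ is \emph{transversely symplectic} if $T\F$ is the kernel of a closed two-form $\omega$. We write $\Omega(M,\F)$ for the complex of basic forms, $H(M,\F)$ for its cohomology, and $L$ for multiplication by $[\omega]$.

\begin{defn}
We call $(M,\F,\omega)$ \emph{homogeneous} if a compact connected Lie group $R$ acts on $M$, and $\F$ is generated by an ideal $\n\subset\mathrm{Lie}(R)$ which acts locally freely. An \emph{action} of a compact connected Lie group $G$ on $(M,\F,\omega)$ is an action on $M$ which commutes with $R$ and preserves $\omega$. It is \emph{Hamiltonian} if there is an equivariant map $\Phi:M\to\g^*$ whose components $\Phi^\xi=\langle\Phi,\xi\rangle$ satisfy $d\Phi^\xi=\iota(\xi_M)\omega$.
\end{defn}

A symplectic manifold is the case $R=\{1\}$. We always replace $R$ by the closure of the subgroup generated by $\n$. Basic forms are then the $R$-invariant horizontal forms; in particular $\omega$ and $\Phi$ are $R$-invariant. For $x\in M$ put
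\[
\g_x=\{\xi\in\g\mid \xi_M(x)\in T_x\F\}=\{\xi\in\g\mid d_x\Phi^\xi=0\}.
\]
The action is \emph{non-trivial} if $\g_x\neq\g$ for some $x$.

Every action of a semisimple group is Hamiltonian. Indeed, $\g=[\g,\g]$ and $\iota([\xi,\zeta]_M)\omega=\pm d(\omega(\xi_M,\zeta_M))$. So we can choose primitives depending linearly on $\xi$, and average them over $G$.

For the rest of Sections 2 and 3, fix a Hamiltonian action of a compact connected group $G$ on a homogeneous foliation, a maximal torus $T\subset G$, and a $G\times R$-invariant complex structure on $Q=TM/T\F$ compatible with $\omega$.

Since $\n$ acts locally freely, the isotropy algebra of $x$ in $\g\oplus\n$ projects isomorphically onto $\g_x$. Hence $\g_x$ is a subalgebra, and it acts unitarily on $Q_x$. The compact group $(G\times R)_x$ preserves a local transversal through $x$, which is a symplectic manifold. If $\ft\subset\g_x$, then the equivariant Darboux theorem gives complex coordinates on this transversal in which
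\begin{equation}\label{normal-form}
\Phi^\xi=\Phi^\xi(x)+\sum_i w_i(\xi)|z_i|^2\qquad\text{for all }\xi\in\ft.
\end{equation}
Up to a universal non-zero factor, the $w_i\in\ft^*$ are the weights of $Q_x$.

The group $T\times R$ has finitely many orbit types, so only finitely many subspaces $\ft\cap\g_x$ occur. Fix $\xi_0\in\ft$ outside all the proper ones. The critical set of $f=\Phi^{\xi_0}$ is then $\{x\mid\ft\subset\g_x\}$. By \eqref{normal-form}, the kernel of a non-zero weight is one of these subspaces, so no non-zero weight vanishes on $\xi_0$. Also by \eqref{normal-form}, $f$ is a Morse-Bott function.

Let $C_1,\dots,C_s$ be the critical components, ordered so that $f(C_1)\le\dots\le f(C_s)$. To each of them we attach three objects:
\begin{itemize}
\item the Morse index $\mu_a$ of $f$ along $C_a$;
\item the product $\epsilon_a$ of the $\mu_a/2$ weights along $C_a$ which are negative on $\xi_0$;
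\item the value $\lambda_a$ of $\Phi$ on $C_a$.
\end{itemize}
For the last one, note that the $T$-orbit of $x\in C_a$ lies in a leaf. So $\Phi(x)$ lies in $(\g^*)^T=\ft^*$, and it is constant along $C_a$ by \eqref{normal-form}.

Let $S=S(\ft^*)$, with generators in degree two, and let $S_+$ be its ideal of elements of positive degree. Let $E=H_T(M,\F)$ be the equivariant basic cohomology of Goertsches-T\"oben \cite{GT18}. This is the cohomology of $S\otimes\Omega(M,\F)^T$ with the Cartan differential. The form $\omega+\Phi|_\ft$ defines a class $\tilde\omega\in E$. Since $\ft$ acts along the leaves on $C_a$, we have
\begin{equation}\label{restriction}
H_T(C_a,\F)=S\otimes H(C_a,\F),\qquad \tilde\omega|_{C_a}=\lambda_a\otimes1+1\otimes[\omega].
\end{equation}

For manifolds the following is the theorem of Atiyah-Bott and Kirwan. We explain why their proof applies here.

\begin{prop}\label{filtration}
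Let $E_a\subset E$ be the ideal of classes which vanish on $C_1,\dots,C_{a-1}$, so that $E_1=E$. Then $E_{s+1}=0$, and restriction to $C_a$ induces an isomorphism
\[
E_a/E_{a+1}\cong e_a\cdot\bigl(S\otimes H(C_a,\F)\bigr).
\]
Here $e_a$ has degree $\mu_a$ and satisfies $e_a\equiv\epsilon_a\otimes1$ modulo $S\otimes H^{>0}(C_a,\F)$. In particular $e_a$ is not a zero divisor.
\end{prop}

\begin{proof}
Let $U\subset M$ be a compact $T\times R$-invariant submanifold, possibly with boundary. Let $h(U)$ be the cohomology of the complex of $T\times R$-equivariant polynomial maps $\ft\oplus\n\to\Omega(U)$ with the Cartan differential.

This complex contains $S\otimes\Omega(U,\F)^T$, and the inclusion is a quasi-isomorphism (cf. \cite{GS99,GT18}). To see this, weight forms by their degree, $\ft^*$ by two, and $\n^*$ by one. The part of the differential given by contraction with $\n$ preserves the weight, and the remainder raises it. An invariant complement to $T\F$ identifies $\Omega(U)$ with the tensor product of $\Lambda\n^*$ and the horizontal forms. The weight-preserving part then becomes the Koszul differential of $S(\n^*)\otimes\Lambda\n^*$, whose homology is $\R$. Taking invariants is exact, and the weight filtration is finite in each degree. Hence $h(U)=H_T(U,\F)$.

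The theory $h$ has exact sequences of pairs, excision and equivariant homotopy invariance. It also has Thom isomorphisms for oriented $T\times R$-equivariant vector bundles. For these, restrict the equivariant Thom form \cite[Chapter 10]{GS99} to $\ft\oplus\n$; filtering by polynomial degree reduces the assertion to the ordinary Thom isomorphism.

Let $e_a\in h(C_a)$ be the Euler class of the negative normal bundle of $C_a$, which is a complex subbundle of $Q|_{C_a}$. Its component in $S\otimes H^0(C_a,\F)$ is obtained by evaluating at a point $x\in C_a$ on the isotropy algebra of $x$ in $\ft\oplus\n$. After rescaling $e_a$ by a non-zero constant, this component is therefore $\epsilon_a$. As $S$ is a domain, $e_a$ is not a zero divisor.

Separate the critical values by adding small constants to $f$ near the $C_a$, using invariant cut-off functions. Let $M_a$ be a regular sublevel set containing exactly $C_1,\dots,C_a$, with $M_0=\emptyset$. The composite
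\[
h^{*-\mu_a}(C_a)\cong h^*(M_a,M_{a-1})\longrightarrow h^*(M_a)\longrightarrow h^*(C_a)
\]
is a non-zero constant times multiplication by $e_a$, and so is injective. The long exact sequence of each pair therefore breaks into short exact sequences. By induction, $h(M)\to h(M_a)$ is surjective and $h(M_a)\to\bigoplus_{b\le a}h(C_b)$ is injective. Thus $E_a$ is the kernel of $h(M)\to h(M_{a-1})$, and $E_a/E_{a+1}\cong h(M_a,M_{a-1})$. The proposition follows.
\end{proof}

\begin{cor}\label{free}
The graded $S$-modules $E$ and $E/E_a$ are free, and the natural map $E/S_+E\to H(M,\F)$ is an isomorphism.
\end{cor}

\begin{proof}
Each $E_a/E_{a+1}$ is free by Proposition \ref{filtration}, which gives the first assertion. A basis of $\ft^*$ is then a regular sequence both on the Cartan complex and on its cohomology $E$. So $E/S_+E$ is the cohomology of $\Omega(M,\F)^T$, which is $H(M,\F)$ by averaging.
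\end{proof}

\section{The Lefschetz operator and the coinvariant algebra}

Let $W$ be the Weyl group. Let $I\subset S$ be the ideal generated by the $W$-invariants of positive degree, and let $A=S/I$. For $\lambda\in\ft^*$ let $\cO_\lambda$ be its coadjoint orbit, and put $d(\lambda)=\frac12\dim\cO_\lambda$. With the Kirillov-Kostant-Souriau form, $\cO_\lambda$ is a homogeneous K\"ahler manifold.

By Borel's theorem \cite{Bo53} there is an isomorphism of graded rings $A\cong H(G/T)$. Under it, $\lambda\in A^2$ is a non-zero multiple of the pull-back of the K\"ahler class by the fibration $G/T\to\cO_\lambda$, $gT\mapsto g\lambda$.

\begin{lem}\label{coinvariant}
If $L^j$ is injective on $H^i(\cO_\lambda)$ for all $i\le k$, then multiplication by $\lambda^j$ is injective on $A^i$ for all $i\le k$. This is the case when $k+j\le d(\lambda)$.
\end{lem}

\begin{proof}
The base of $G/T\to\cO_\lambda$ is simply connected, and the base and the fibre have cohomology only in even degrees. So $A$ is a free module over $H(\cO_\lambda)$ on homogeneous generators of non-negative degree. This proves the first assertion. The second is the hard Lefschetz theorem for $\cO_\lambda$.
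\end{proof}

The normalizer of $T$ acts on the Cartan complex. This gives an action of $W$ on $E$ which is compatible with its action on $S$ and fixes $\tilde\omega$. By Corollary \ref{free}, a relation in $H(M,\F)$ lifts to a relation in $E$ modulo $S_+E$. The next lemma shows that it lifts modulo the much smaller submodule $IE$.

\begin{lem}\label{lift}
Every $\alpha\in H^k(M,\F)$ has a $W$-invariant lift $\tilde\alpha\in E$ of degree $k$. If $L^j\alpha=0$, then $\tilde\omega^j\tilde\alpha\in IE$.
\end{lem}

\begin{proof}
Since $G$ is connected, Cartan's homotopy formula shows that it acts trivially on $H(M,\F)$. So the average over $W$ of a lift of $\alpha$ is again a lift.

Choose invariant lifts $\tilde\alpha_i$ of a homogeneous basis of $H(M,\F)$. By Corollary \ref{free} they form an $S$-basis of $E$. Write $\tilde\omega^j\tilde\alpha=\sum_ip_i\tilde\alpha_i$ with $p_i\in S$. The left side is invariant and the coefficients are unique, so each $p_i$ is invariant. If $L^j\alpha=0$, then each $p_i$ has zero constant term, and so lies in $I$.
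\end{proof}

\begin{prop}\label{leading}
Suppose that $0\ne\alpha\in H^k(M,\F)$ and $L^j\alpha=0$. Then there exist a component $C_a$, an integer $i$ with $0\le i\le k-\mu_a$, and a non-zero element $c\in A^i$ with the following properties.
\begin{itemize}
\item[a)] $\lambda_a^j\,c=0$.
\item[b)] If $C_a$ is $G$-invariant and $\mu_a>0$, then also $\epsilon_a\,c=0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\tilde\alpha$ be an invariant lift. It does not lie in $IE$, because $\alpha\ne0$. Let $a\le s$ be the largest index such that $\tilde\alpha\in E_a+IE$. Choose $\beta\in E_a$ of degree $k$ with $\beta\equiv\tilde\alpha$ modulo $IE$, and write $\beta|_{C_a}=e_a\gamma$. Let $\bar\gamma$ be the image of $\gamma$ in $A\otimes H(C_a,\F)$; it has degree $k-\mu_a$. If $\bar\gamma$ were zero, then Proposition \ref{filtration} would give $\beta\in IE_a+E_{a+1}$, contrary to the choice of $a$.

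Let $b$ be the least integer for which $\bar\gamma$ has a non-zero component
\[
\gamma_b\in A^i\otimes H^b(C_a,\F),\qquad i=k-\mu_a-b.
\]
Choose a linear functional $\phi$ on $H^b(C_a,\F)$ such that $c=(1\otimes\phi)\gamma_b$ is non-zero.

By Lemma \ref{lift} we have $\tilde\omega^j\beta\in E_a\cap IE$. Since $E/E_a$ is free, $E_a$ is a direct summand of $E$, and so $E_a\cap IE=IE_a$. Restrict to $C_a$, divide by $e_a$ and use \eqref{restriction}. We obtain
\[
(\lambda_a\otimes1+1\otimes[\omega])^j\,\bar\gamma=0\quad\text{in }A\otimes H(C_a,\F).
\]
The component of the left side in $A\otimes H^b(C_a,\F)$ is $\lambda_a^j\gamma_b$. This proves a).

Now suppose that $C_a$ is $G$-invariant. Then $W$ acts trivially on $H(C_a,\F)$, and hence $\tilde\alpha|_{C_a}\in S^W\otimes H(C_a,\F)$. Reducing modulo $I$, we find that
\[
e_a\bar\gamma\in A^0\otimes H(C_a,\F).
\]
The component of $e_a\bar\gamma$ in $A\otimes H^b(C_a,\F)$ is $\epsilon_a\gamma_b$, which lies in $A^{i+\mu_a}\otimes H^b(C_a,\F)$. If $\mu_a>0$ it must therefore vanish. This proves b).
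\end{proof}

\begin{thm}\label{general}
For a Hamiltonian action of any compact connected Lie group on a homogeneous transversely symplectic foliation, the map $L^j:H^k(M,\F)\to H^{k+2j}(M,\F)$ is injective whenever
\[
k+j\le\min_a\bigl(\mu_a+d(\lambda_a)\bigr).
\]
In particular, if every $\lambda_a$ is regular, then it is injective for $k+j\le\frac12\dim G/T$.
\end{thm}

\begin{proof}
Otherwise Proposition \ref{leading} gives a non-zero $c\in A^i$ with $\lambda_a^jc=0$ and $i+j\le k-\mu_a+j\le d(\lambda_a)$. This contradicts Lemma \ref{coinvariant}.
\end{proof}

\section{The optimal Lefschetz theorem for semisimple groups}

From now on $G$ is a non-trivial compact connected semisimple Lie group. A subalgebra of $\g$ containing $\ft$ is its own normalizer, and so is the Lie algebra of a closed subgroup. Thus $e(G)$ is the least codimension of a proper subalgebra containing $\ft$.

\subsection{The zero level of the moment map}

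Part a) of Proposition \ref{leading} says nothing when $\lambda_a=0$. The following dichotomy shows that part b) then applies in low degrees.

\begin{lem}\label{zero}
Suppose that the action is non-trivial and that $\lambda_a=0$. Then either $\mu_a\ge e(G)$, or $C_a$ is $G$-invariant and $\mu_a>0$.
\end{lem}

\begin{proof}
\textbf{Case 1)} Suppose that $\g_x\ne\g$ for some $x\in C_a$. The map $\zeta\mapsto\zeta_M(x)$ induces a $\ft$-equivariant embedding $\g/\g_x\to Q_x$. Its image is isotropic, because
\[
\omega(\zeta_M,\zeta'_M)(x)=\pm\langle\Phi(x),[\zeta,\zeta']\rangle=0.
\]
An isotropic subspace is totally real, so $Q_x$ contains $(\g/\g_x)\otimes\C$ as a complex representation of $\ft$. The weights of this subspace are roots, and they occur in opposite pairs. Half of them are negative on $\xi_0$. Therefore $\mu_a\ge\dim\g/\g_x\ge e(G)$.

\textbf{Case 2)} Suppose that $\g_x=\g$ for all $x\in C_a$. Then the same holds on $G\cdot C_a$. This is a connected subset of the critical set, so it equals $C_a$.

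For $x\in C_a$ the space $Q_x$ is a representation of the semisimple algebra $\g$, and so its weights add up to zero. If $\mu_a=0$, then none of them is negative on $\xi_0$. Hence all of them vanish on $\xi_0$, and so all of them are zero. By \eqref{normal-form}, $C_a$ is then open and equals $M$. This contradicts the non-triviality of the action.
\end{proof}

The number $e(G)$ is a real obstruction, already for K\"ahler manifolds.

\begin{lem}\label{lagrangian}
There exist a K\"ahler manifold $X$, on which $G$ acts non-trivially by holomorphic isometries, and a non-zero class $\alpha\in H^{e(G)}(X)$ with $L\alpha=0$.
\end{lem}

\begin{proof}
Let $H$ be a closed connected subgroup of maximal rank with $\dim G/H=e(G)$. Then $G/H$ is orientable, and its Euler characteristic $|W|/|W_H|$ is positive. By \cite{Mo57} there are an orthogonal representation $V$ of $G$ and a vector $v\in V$ with stabilizer $H$. Put $Z=Gv$.

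The tangent space of the orbit $G_\C v\subset V_\C$ at $v$ is $T_vZ\otimes\C$. So the closure $Y$ of this orbit in $\mathbb{P}(\C\oplus V_\C)$ is an irreducible variety of dimension $e(G)$, which is smooth along $Z$. The submanifold $Z$ lies in the real projective space, and so is isotropic for the Fubini-Study form.

By canonical embedded resolution \cite{BM97}, $Y$ has a resolution $X$ obtained by blowing up the ambient space finitely many times, along smooth $G$-invariant centres lying over the singular locus of $Y$. Each blow-up has an invariant K\"ahler form which agrees with the previous one outside a small neighbourhood of the centre. Hence $X$ has an invariant K\"ahler form for which $Z$ is Lagrangian.

Let $\alpha$ be the Poincar\'e dual of $Z$. Then $L\alpha=0$, because $\omega|_Z=0$. The normal bundle of $Z$ is $T^*Z$, so $\int_X\alpha^2=\pm\chi(G/H)\neq0$.
\end{proof}

\subsection{The main theorem}

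We can now prove Theorem \ref{intro-main}, together with its foliated version.

\begin{thm}\label{main}
For $k\ge0$ and $j\ge1$ the following are equivalent.
\begin{enumerate}
\item[(0)] The map $L^j$ is injective on $H^k(M,\F)$ for every homogeneous transversely symplectic foliation with a non-trivial action of $G$.
\item[(1)] It is injective on $H^k(M)$ for every symplectic manifold on which $G$ acts non-trivially by symplectomorphisms.
\item[(2)] It is injective on $H^k(M)$ for every K\"ahler manifold on which $G$ acts non-trivially by holomorphic isometries.
\item[(3)] We have $k<e(G)$, and $L^j$ is injective on $H^i(\cO_\lambda)$ for all $\lambda\ne0$ and all $i\le k$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (0) implies (1), and (1) implies (2).

Suppose that (3) fails. Then a coadjoint orbit, or Lemma \ref{lagrangian}, provides a K\"ahler manifold $X$ as in (2) and a non-zero class $\alpha\in H^i(X)$ with $i\le k$ and $L^j\alpha=0$. Let $Y$ be a flat complex torus of complex dimension $k-i$ with the trivial action. Let $\beta\in H^{k-i}(Y)$ be the class of $\mathrm{Re}(dz_1\wedge\dots\wedge dz_{k-i})$. Then $\beta\ne0$ and $L\beta=0$. So $\alpha\otimes\beta$ is a non-zero class in $H^k(X\times Y)$ killed by $L^j$, and (2) fails.

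It remains to show that (3) implies (0). By (3) and Lemma \ref{coinvariant},
\begin{equation}\label{inj}
\lambda^j,\text{ and hence }\lambda\text{ itself, is injective on }A^i\text{ for all }0\ne\lambda\in\ft^*\text{ and all }i\le k.
\end{equation}
Suppose that $L^j$ has a non-zero kernel on $H^k(M,\F)$. Take $C_a$ and $0\ne c\in A^i$ from Proposition \ref{leading}, so that $i+\mu_a\le k$.

Since $\lambda_a^jc=0$, it follows from \eqref{inj} that $\lambda_a=0$. Since $\mu_a\le k<e(G)$, Lemma \ref{zero} shows that $C_a$ is $G$-invariant and $\mu_a>0$. Therefore $\epsilon_ac=0$.

But $\epsilon_a$ is a product of $\mu_a/2$ non-zero elements of $\ft^*$. If we multiply $c$ by them one at a time, the degree never exceeds $i+\mu_a\le k$. By \eqref{inj} each step is injective, so $\epsilon_ac\ne0$. This contradiction completes the proof.
\end{proof}

\subsection{Explicit ranges}

\begin{cor}\label{uniform}
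The conditions of Theorem \ref{main} hold whenever $k+j\le m(G)$. They fail for $k=0$ and $j=m(G)+1$.
\end{cor}

\begin{proof}
Identify $\g$ with $\g^*$ by an invariant inner product. Let $\h$ be a proper subalgebra, and let $0\ne\zeta\in\h^\perp$. Then $[\g,\zeta]=[\h,\zeta]+[\h^\perp,\zeta]$ and $[\h,\zeta]\subset\h^\perp$. So the orbit of $\zeta$ has dimension at most $2\dim\h^\perp$, which shows that $m(G)\le e(G)$.

If $k+j\le m(G)$, it follows that $k<e(G)$, and the rest of (3) is the hard Lefschetz theorem for the orbits. The last assertion is seen on an orbit of least dimension.
\end{proof}

For the special unitary group the exact range is almost twice as large when $j$ is small.

\begin{cor}\label{sun}
Let $G=\SU(N)$ with $N\ge2$, and put $q=\lfloor k/2\rfloor$. The conditions of Theorem \ref{main} hold if and only if
\[
q+j\le N-1,
\]
with one exception: they fail for $(q,j)=(N-2,1)$ when $N\ge4$ is even.

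In particular, if $\SU(N)$ acts non-trivially by symplectomorphisms on $M$, then $b_k(M)\le b_{k+2}(M)$ for all $k\le2N-5$. If moreover $\dim M\le4N-6$, then the even Betti numbers and the odd Betti numbers of $M$ each form a unimodal sequence.
\end{cor}

\begin{proof}
The proper connected subgroups of maximal rank are the groups of block diagonal matrices, up to conjugation. So $e(G)=2N-2$, and the non-zero coadjoint orbits are the partial flag manifolds.

On $\CP^{N-1}$, the map $L^j$ is injective in all degrees $i\le k$ exactly when $q+j\le N-1$. Assume this inequality. Then $k\le2N-3<e(G)$, and
\begin{equation}\label{count}
2q+j\le2N-2-j.
\end{equation}

Apart from $\CP^{N-1}$ and the Grassmannian $\mathrm{Gr}(2,N)$ with $N\ge4$, every orbit has complex dimension at least $2N-3$. Its cohomology lies in even degrees, so the condition in (3) follows from \eqref{count} and the hard Lefschetz theorem.

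The Grassmannian has complex dimension $2N-4$, and the same argument applies to it unless $(q,j)=(N-2,1)$. In that case only $L:H^{2N-4}\to H^{2N-2}$ is in question. This map is surjective by the hard Lefschetz theorem. Its source has dimension $\lfloor N/2\rfloor$ and its target has dimension $\lfloor(N-1)/2\rfloor$. So it is injective exactly when $N$ is odd.

The statements on Betti numbers follow by taking $j=1$ and using Poincar\'e duality.
\end{proof}

\section{Examples}

We close with some situations to which Theorem \ref{main} applies. In none of them is a K\"ahler structure or the hard Lefschetz property assumed.

\begin{ex}[Non-Lefschetz manifolds]
Let $Y$ be the Kodaira-Thurston manifold. It has $b_1(Y)=3$, and a non-zero class $\alpha\in H^1(Y)$ with $L\alpha=0$. On $Y\times\CP^{N-1}$ we have $L^{N-1}\alpha\ne0$ and $L^N\alpha=0$. So the hard Lefschetz property fails, and it does so at the first power which Corollary \ref{sun} allows.

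For simply connected examples, embed $Y$ symplectically in $\CP^5$ as in \cite{Mc84}. Regard $\CP^5$ as the fixed set of $\SU(N)$ in $\mathbb{P}(\C^6\oplus\C^N)$, and blow up equivariantly along $Y$. The result has $b_3=3$, and so has no K\"ahler structure. Corollary \ref{sun} applies to every invariant symplectic form on it, whatever the size of the exceptional divisor.
\end{ex}

\begin{ex}[$K$-contact manifolds]
Let $(M,\eta)$ be a $K$-contact manifold with Reeb foliation $\F$. The closure of the Reeb flow is a torus $R$, so $(M,\F,d\eta)$ is homogeneous.

Let $G$ act non-trivially on $M$ and preserve $\eta$. Then it commutes with $R$. The action is also non-trivial in the sense of Section 2. Indeed, a vector field which is tangent to $\F$ and preserves $\eta$ is a constant multiple of the Reeb field, and $\g$ has no non-zero characters.

By Corollary \ref{uniform}, $L$ is injective on $H^{i-1}(M,\F)$ for $i\le m(G)$. The Gysin sequence \cite[Section 7.2]{BG08}
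\[
H^{i-2}(M,\F)\xrightarrow{\ L\ }H^i(M,\F)\longrightarrow H^i(M)\longrightarrow H^{i-1}(M,\F)\xrightarrow{\ L\ }H^{i+1}(M,\F)
\]
then shows that every de Rham class of degree $i\le m(G)$ has a basic representative, and that
\[
b_i(M)=\dim H^i(M,\F)-\dim H^{i-2}(M,\F),
\]
just as on a Sasakian manifold. For $G=\SU(N)$ this holds for all $i\le2N-4$.
\end{ex}

\begin{ex}[Symplectic orbifolds]
Let $G$ act non-trivially on a compact connected effective symplectic orbifold $X$ of dimension $2n$, preserving the symplectic form. Choose an invariant compatible almost complex structure. The unitary frame bundle is a manifold with a locally free action of $R=\mathrm{U}(n)$, and the action of $G$ lifts to it. The orbits of $R$ form a homogeneous transversely symplectic foliation with basic cohomology $H(X)$. So the injectivity statements of Theorem \ref{main} and its corollaries hold for $X$.
\end{ex}

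\begin{ex}[Symplectic quasi-folds \cite{Pra01}]
Let $R$ be a torus, and let $G\times R$ act in a Hamiltonian fashion on a symplectic manifold, not necessarily compact. Let $\n$ be any subspace of $\mathrm{Lie}(R)$, rational or not. Let $M$ be a compact connected regular level of the moment map of $\n$. The null foliation of $M$ is homogeneous, and $G$ acts on it. If this action is non-trivial, then $L^j$ is injective on $H^k(M,\F)$ for every pair $(k,j)$ satisfying condition (3) of Theorem \ref{main}.
\end{ex}

\end{document}
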